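\documentclass[onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cn}{\mathsf{C}_n}
\newcommand{\Pe}{P_{\rm e}}
\newcommand{\Elb}{E_{\rm trc,lb}(R,Q^n)}

\title{Typical Error Exponents:\\ A Derivation from One Quadratic Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the lower bound of Cocco, Guill\'en i F\`abregas and Font-Segura on the error exponent of a code drawn from a pairwise-independent ensemble over an arbitrary channel. That bound is the larger of a random-coding term and an expurgated term, which have so far been derived by different arguments. We obtain both from one elementary inequality: at each channel output, the square of the likelihood discarded by the decoder is at most the sum of the pairwise products of the likelihoods. The proof uses neither Gallager's bound nor any conditioning on the transmitted codeword. It also gives a stronger statement, with a smaller backoff in the random-coding term.
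\end{abstract}

\section{Introduction}

Two classical lower bounds on the reliability of a channel were derived by Gallager in \cite{gallager65}, \cite[Ch.~5]{gallagerBook}. The random-coding exponent comes from averaging the error probability over an ensemble of codes. The expurgated exponent, which is larger at low rates, comes from averaging a fractional power of the error probability of each codeword and then discarding the bad codewords.

Neither exponent need describe the code that one actually draws. Barg and Forney \cite{barg} found the exponent of a typical random code over the binary symmetric channel, and showed that at low rates it lies between the two. Merhav determined the typical exponent of constant-composition codes over discrete memoryless channels \cite{merhav18} and later gave a Lagrange-dual lower bound \cite{merhav20}. Large deviations and concentration around the typical exponent were studied by Tamir \emph{et al.} \cite{tamir} and by Truong \emph{et al.} \cite{truong}. For arbitrary channels and pairwise-independent ensembles, Cocco, Guill\'en i F\`abregas and Font-Segura \cite[Th.~1]{cocco}, extending their conference paper \cite{coccoISIT}, proved that with high probability the exponent of a random code exceeds both $E_{\rm ex}^n(2R,Q^n)+R$ and $E_{\rm r}^n(R,Q^n)$, up to explicit backoff terms.

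The proof in \cite{cocco} develops Gallager's bound along two separate chains of inequalities. The shortest earlier route that we know also consists of two arguments. For the expurgated term, one takes a fractional moment of the union--Bhattacharyya bound. For the random-coding term, one applies Markov's inequality to Gallager's random-coding theorem, which needs a proof of its own. There one conditions on the transmitted codeword, bounds the error event by a power of a sum of tilted likelihood ratios, applies Jensen's inequality conditionally, and chooses the tilt so that the transmitted and competing codewords recombine.

In this paper, we remove the second argument. We bound the error at each output by a symmetric sum over pairs of codewords, through an inequality that has no free parameter and is proved in one line. Both terms then follow by raising a sum over pairs to a power at most one and averaging term by term. They differ in whether the sum over the outputs is taken before or after this step, and they become two pieces of a single one-parameter bound.

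The ingredients are old. Fractional moments combined with Markov's inequality are due to Gallager \cite[Sec.~5.7]{gallagerBook} and were applied to whole codes in \cite{coccoISIT,cocco}; our treatment of the expurgated term is that argument. The quadratic inequality is a weak form of the bound $1-\max_m\pi_m\leq 1-\sum_m\pi_m^2$ on the Bayes error of a posterior distribution $\pi$, known from Cover and Hart \cite{cover} and Vajda \cite{vajda}; see also \cite{santhi}. Our contribution is the observation that this inequality yields the random-coding term by the same computation as the expurgated one. We have not found this derivation, or the resulting bound on moments of order greater than one, in the literature.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} contains the quadratic inequality, the theorem and its complete proof. Section~\ref{sec:dmc} specializes the result to memoryless channels and shows that the order of the moments cannot be raised in the random-coding range.

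\section{Preliminaries}
\label{sec:prelim}

Let $W^n(\y|\x)$ be a channel from $\mathcal{X}^n$ to $\mathcal{Y}^n$, possibly with memory. We write sums as for finite alphabets; Remark~\ref{rem:alphabets} covers general ones. A code $\mathcal{C}_n=(\x_1,\dots,\x_M)$ has $M=M_n\geq2$ equiprobable codewords and rate $R=\frac1n\log M$. Only the inequality $M\leq e^{nR}$ will be used.

As in \cite{cocco}, the decoder outputs a message of maximum likelihood. However it resolves ties, it is correct with probability $\frac1M\sum_{\y}\max_m W^n(\y|\x_m)$. The error probability therefore satisfies
\begin{equation}
M\Pe(\mathcal{C}_n)=\sum_{\y}T(\y),
\qquad
T(\y)=\sum_{m=1}^M W^n(\y|\x_m)-\max_m W^n(\y|\x_m).
\label{eq:T}
\end{equation}
The exponent of the code is $E_n(\mathcal{C}_n)=-\frac1n\log\Pe(\mathcal{C}_n)$, with $-\log 0=\infty$.

A random code $\Cn=(\X_1,\dots,\X_M)$ is pairwise independent with codeword distribution $Q^n$ if $(\X_m,\X_{m'})$ has distribution $Q^n\times Q^n$ whenever $m\neq m'$. Gallager's multi-letter functions are
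\begin{align}
E_0^n(\rho,Q^n)&=-\frac1n\log\sum_{\y}\Big(\sum_{\x}Q^n(\x)W^n(\y|\x)^{\frac1{1+\rho}}\Big)^{1+\rho},
\label{eq:E0}\\
E_{\rm x}^n(\lambda,Q^n)&=-\frac\lambda n\log\sum_{\x,\x'}Q^n(\x)Q^n(\x')Z_n(\x,\x')^{\frac1\lambda},
\label{eq:Ex}
\end{align}
where $Z_n(\x,\x')=\sum_{\y}\sqrt{W^n(\y|\x)W^n(\y|\x')}$. Expanding the square in \eqref{eq:E0} shows that $E_0^n(1,Q^n)=E_{\rm x}^n(1,Q^n)$.

For a random variable $U\geq0$ and $p>0$ we write $\|U\|_p=\EE[U^p]^{1/p}$. Besides Markov's inequality and the triangle inequality for $\|\cdot\|_p$ with $p\geq1$, we need only
\begin{equation}
\Big(\sum_i a_i\Big)^s\leq\sum_i a_i^s,
\qquad a_i\geq0,\quad 0<s\leq1,
\label{eq:power}
\end{equation}
which follows by normalizing $\sum_i a_i$ to one and using $a\leq a^s$ on $[0,1]$. The symbol $\sum_{m\neq m'}$ denotes a sum over the $M(M-1)$ ordered pairs of distinct messages.

\section{Main Result}
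\label{sec:main}

We begin with the inequality from which both terms of the bound will be read off.

\begin{lemma}
\label{lem:quad}
For every code, every output $\y$ and every $\lambda\geq\frac12$,
\begin{equation}
T(\y)^{\frac1\lambda}\leq\sum_{m\neq m'}\big(W^n(\y|\x_m)\,W^n(\y|\x_{m'})\big)^{\frac1{2\lambda}}.
\label{eq:lemma}
\end{equation}
\end{lemma}

\begin{IEEEproof}
Put $w_m=W^n(\y|\x_m)$. Since $T(\y)$ is the sum of the $w_m$ with the largest one left out, it is at most the sum with any one left out. Hence
\begin{equation}
T(\y)^2\leq\sum_m w_m\,T(\y)\leq\sum_m w_m\sum_{m':\,m'\neq m}w_{m'}.
\label{eq:quad}
\end{equation}
Now apply \eqref{eq:power} with $s=\frac1{2\lambda}$.
\end{IEEEproof}

The first definition below is the bound of \cite{cocco}. The second joins its two Gallager functions into one.

\begin{definition}
\label{def:lb}
Let $\hat\lambda_n$ maximize $E_{\rm x}^n(\lambda,Q^n)-2\lambda R$ over $\lambda\geq1$, and let $\hat\rho_n$ maximize $E_0^n(\rho,Q^n)-\rho R$ over $0\leq\rho\leq1$. Call the two maxima $E_{\rm ex}^n(2R,Q^n)$ and $E_{\rm r}^n(R,Q^n)$. For $\gamma_n>0$, set
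\begin{equation}
\Elb=\max\Big\{E_{\rm ex}^n(2R,Q^n)+R-\frac{\hat\lambda_n}{n}\log\gamma_n,\;
E_{\rm r}^n(R,Q^n)-\frac1n\log\gamma_n\Big\}.
\label{eq:lb}
\end{equation}
(Section~\ref{sec:unbounded} treats the case in which no finite $\hat\lambda_n$ exists.)
\end{definition}

\begin{definition}
For $\lambda\geq\frac12$, let
\begin{equation}
F^n(\lambda,Q^n)=
\begin{cases}
E_0^n(2\lambda-1,Q^n), & \frac12\leq\lambda\leq1,\\[2pt]
E_{\rm x}^n(\lambda,Q^n), & \lambda\geq1.
\end{cases}
\end{equation}
\end{definition}

\begin{theorem}
\label{th:main}
For every channel $W^n$, every pairwise-independent ensemble with codeword distribution $Q^n$, every $\gamma_n>0$ and every $\lambda\geq\frac12$,
\begin{equation}
\PP\Big[E_n(\Cn)>F^n(\lambda,Q^n)-(2\lambda-1)R-\frac\lambda n\log\gamma_n\Big]\geq1-\frac1{\gamma_n}.
\label{eq:tail}
\end{equation}
In particular, we have \cite[Th.~1]{cocco}:
\begin{equation}
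\PP\big[E_n(\Cn)>\Elb\big]\geq1-\frac1{\gamma_n}.
\label{eq:cgf}
\end{equation}
\end{theorem}

\begin{IEEEproof}
We first show that
\begin{equation}
\|M\Pe(\Cn)\|_{1/\lambda}\leq\big(M(M-1)\big)^\lambda e^{-nF^n(\lambda,Q^n)}.
\label{eq:moment}
\end{equation}

\paragraph{Derivation for $\frac12\leq\lambda\leq1$}
We average first and sum over $\y$ afterwards. For the random code, each term in \eqref{eq:lemma} is a product of two independent factors with the same mean, so
\begin{equation}
\EE\big[T(\y)^{\frac1\lambda}\big]\leq M(M-1)\Big(\sum_{\x}Q^n(\x)W^n(\y|\x)^{\frac1{2\lambda}}\Big)^2.
\end{equation}
Since $1/\lambda\geq1$, the triangle inequality applied to \eqref{eq:T} gives
\begin{equation}
\|M\Pe(\Cn)\|_{1/\lambda}\leq\sum_{\y}\|T(\y)\|_{1/\lambda}
\leq\big(M(M-1)\big)^\lambda\sum_{\y}\Big(\sum_{\x}Q^n(\x)W^n(\y|\x)^{\frac1{2\lambda}}\Big)^{2\lambda}.
\label{eq:triangle}
\end{equation}
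By \eqref{eq:E0} with $1+\rho=2\lambda$, this is \eqref{eq:moment}.

\paragraph{Derivation for $\lambda\geq1$}
We sum over $\y$ first and average afterwards. Lemma~\ref{lem:quad} with parameter $1$, summed over $\y$, gives $M\Pe(\Cn)\leq\sum_{m\neq m'}Z_n(\X_m,\X_{m'})$. Applying \eqref{eq:power} with $s=1/\lambda$ and averaging, we get
\begin{equation}
\EE\big[(M\Pe(\Cn))^{\frac1\lambda}\big]\leq M(M-1)\sum_{\x,\x'}Q^n(\x)Q^n(\x')Z_n(\x,\x')^{\frac1\lambda}.
\end{equation}
By \eqref{eq:Ex}, this is \eqref{eq:moment}.

\paragraph{Derivation of the tail bounds}
Let $B=e^{n(2\lambda-1)R-nF^n(\lambda,Q^n)}>0$. By \eqref{eq:moment} we have $\EE[\Pe(\Cn)^{1/\lambda}]\leq B^{1/\lambda}$, so Markov's inequality yields $\PP[\Pe(\Cn)\geq\gamma_n^\lambda B]\leq1/\gamma_n$. This is \eqref{eq:tail}.

For \eqref{eq:cgf} we may assume $\gamma_n>1$, since otherwise there is nothing to prove. At $\lambda=\hat\lambda_n$, the threshold in \eqref{eq:tail} equals the first term of \eqref{eq:lb}. At $\lambda=\frac{1+\hat\rho_n}2\leq1$, it is at least the second term. Neither term is random, so we use the value of $\lambda$ that belongs to the larger one.
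\end{IEEEproof}

The almost-sure version follows at once.

\begin{theorem}
\label{th:as}
Let the codes $\Cn$, $n\geq1$, be as in Theorem~\ref{th:main} and defined on a common probability space, and suppose that $\sum_n1/\gamma_n<\infty$. With probability one, $E_n(\Cn)>\Elb$ for all but finitely many $n$, and hence
\begin{equation}
\liminf_{n\to\infty}E_n(\Cn)\geq\liminf_{n\to\infty}\Elb.
\label{eq:as}
\end{equation}
\end{theorem}

\begin{IEEEproof}
By \eqref{eq:cgf}, the number of $n$ with $E_n(\Cn)\leq\Elb$ has mean at most $\sum_n1/\gamma_n$. It is therefore finite with probability one.
\end{IEEEproof}

\begin{remark}
In \cite[Th.~2]{cocco}, \eqref{eq:as} is printed with a strict inequality, which cannot hold in general. Take a channel whose output is independent of its input, with $M_n=2^n$ and $\gamma_n=n^2$. Every code has $\Pe=1-2^{-n}$, while $\Elb=-\frac2n\log n$. Both sides of \eqref{eq:as} are then zero.
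\end{remark}

\begin{remark}
\label{rem:alphabets}
For general alphabets, let $W^n(\y|\x)$ be a jointly measurable density with respect to a $\sigma$-finite measure on the outputs, and read the sums over $\x$ and $\y$ as integrals. The proof is unchanged, the first step of \eqref{eq:triangle} being Minkowski's integral inequality. The constant $B$ remains positive. Indeed, the integrand over $\y$ in \eqref{eq:E0} is positive wherever the output density $\EE[W^n(\y|\X_1)]$ is, so $E_0^n(\rho,Q^n)<\infty$. The case $\rho=1$ gives $\EE[Z_n(\X_1,\X_2)]>0$, so $E_{\rm x}^n(\lambda,Q^n)<\infty$ as well.
\end{remark}

\begin{remark}
Gallager's random-coding theorem is a by-product of the proof. For $0\leq\rho\leq1$, \eqref{eq:moment} with $\lambda=\frac{1+\rho}2$ gives
\begin{equation}
\EE[\Pe(\Cn)]\leq\|\Pe(\Cn)\|_{\frac2{1+\rho}}
\leq\Big(1-\frac1M\Big)^{\frac{1-\rho}2}(M-1)^\rho\,e^{-nE_0^n(\rho,Q^n)}.
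\label{eq:gallager}
\end{equation}
The higher moment is the reason why \eqref{eq:tail} reduces the backoff in the second term of \eqref{eq:lb} by the factor $\frac{1+\hat\rho_n}2$. The slope $2\lambda-1$ in \eqref{eq:tail} has the same origin at all rates: there are about $M^2$ pairs, their number is raised to the power $\lambda$, and we divide by $M$.
\end{remark}

\begin{remark}
Lemma~\ref{lem:quad} uses the fact that the decoder keeps the largest likelihood. We make no claim about the extension to mismatched decoders that is discussed after the theorems in \cite[Sec.~III-A]{cocco}.
\end{remark}

\subsection{Low Rates and Unbounded $\lambda$}
\label{sec:unbounded}

The maximum defining $\hat\lambda_n$ may fail to be attained. Theorem~\ref{th:main} then still applies to every finite $\lambda$, and one can also pass to the supremum. Let $G_n(\lambda)$ be the threshold in \eqref{eq:tail}, and let
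\begin{equation}
G_n^*=\sup_{\lambda\geq1/2}G_n(\lambda),
\qquad
c_n=-\frac1n\log\Big(1-\frac1M\Big)>0.
\end{equation}
If we keep the factor $M(M-1)$ of \eqref{eq:moment} in the Markov step instead of bounding it by $M^2$, the threshold rises to $G_n(\lambda)+\lambda c_n\geq G_n(\lambda)+c_n/2$. When $G_n^*<\infty$, choosing $\lambda$ with $G_n(\lambda)\geq G_n^*-c_n/2$ gives
\begin{equation}
\PP\big[E_n(\Cn)>G_n^*\big]\geq1-\frac1{\gamma_n}.
\end{equation}
When $G_n^*=\infty$, \eqref{eq:tail} gives $\PP[E_n(\Cn)>k]\geq1-1/\gamma_n$ for every $k$. Letting $k\to\infty$ shows that $\Pe(\Cn)=0$ with probability at least $1-1/\gamma_n$.

\section{Memoryless Channels}
\label{sec:dmc}

For a memoryless channel and the i.i.d.\ ensemble $Q^n(\x)=\prod_iQ(x_i)$, the sums in \eqref{eq:E0} and \eqref{eq:Ex} factorize, so $F^n(\lambda,Q^n)=F^1(\lambda,Q)$. Taking $\gamma_n=e^{n\epsilon/\lambda}$ in \eqref{eq:tail}, we obtain, for all $\epsilon>0$ and $\lambda\geq\frac12$,
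\begin{equation}
\PP\big[E_n(\Cn)\leq F^1(\lambda,Q)-(2\lambda-1)R-\epsilon\big]\leq e^{-n\epsilon/\lambda}.
\end{equation}
In particular, a code falls $\epsilon$ or more below the random-coding exponent with probability at most $e^{-2n\epsilon/(1+\hat\rho)}$, where $\hat\rho\in[0,1]$ is the optimal parameter. The corresponding bound from the second term of \eqref{eq:lb} is $e^{-n\epsilon}$.

For $0<\rho\leq1$, the order $\frac2{1+\rho}$ in \eqref{eq:gallager} is the largest possible, even for independent codewords and even if a constant factor is allowed. To see this, take $n=1$, $M=2$ and the noiseless channel on $\{0,1,\dots,K\}$, with $Q(0)=\eta$ and $Q(x)=(1-\eta)/K$ for $x\geq1$. For $K$ large enough,
\begin{equation}
e^{-E_0^1(\rho,Q)}=\sum_xQ(x)^{1+\rho}\leq\eta^{1+\rho}+K^{-\rho}\leq2\eta^{1+\rho}.
\end{equation}
With probability $\eta^2$ both codewords equal $0$, and then $\Pe=\frac12$. Hence $\|\Pe\|_q\geq\frac12\eta^{2/q}$. If $q>\frac2{1+\rho}$, the ratio of $\|\Pe\|_q$ to $e^{-E_0^1(\rho,Q)}$ is unbounded as $\eta\to0$.

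\end{document}
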